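# A short proof of Landau damping to partially locked states in the Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dietert, Fernandez and Gérard-Varet proved that spectrally stable partially locked states of the mean-field Kuramoto model are nonlinearly asymptotically stable. We give a short, elementary proof of their theorem, with the same class of data and the same norm. We replace the initial measure by a complex measure with the same moments, carried by oscillators of frequency $\omega-ia$. These oscillators forget their initial position at rate $a$, whatever the mean field does. This reduces the problem exactly to a Riccati equation with a small, decaying forcing. That equation loses no derivatives, and one contour shift and Gronwall's inequality prove its stability.

## 1. The theorem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $K>0$. The Kuramoto equation for probability measures $f(t)$ on $\mathbb T\times\mathbb R$ is
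$$
\partial_tf+\partial_\theta(fV[f])=0,\qquad V[f](\theta,\omega)=\omega+K\int\sin(\theta'-\theta)\,f(d\theta',d\omega').
$$
Every probability measure $f_{\rm in}$ gives rise to a unique global, weakly continuous solution. It is the image of $f_{\rm in}$ under the characteristic flow $\dot\theta=V[f(t)]$, $\dot\omega=0$ [L]. This classical fact, which the statement of the theorem presupposes, is the only result about the equation that we use.

Put
$$
\hat f_\ell(\tau)=\int e^{-i\ell\theta-i\tau\omega}\,df,\qquad
\|v\|_a^2=\int_{\mathbb R}e^{2a\tau}\big(|v|^2+|v'|^2\big)\,d\tau,\qquad
\|u\|_{a,0}^2=\sum_{\ell\ge1}\|u_\ell\|_a^2 .
$$
The rotation $R_\Theta$ multiplies $\hat f_\ell$ by $e^{i\ell\Theta}$.

Let $g$ be a probability density on $\mathbb R$, let $r\in(0,1]$, and put $\kappa=Kr$. Consider
$$
f_{\rm s}(\theta,\omega)=g(\omega)\times\begin{cases}\delta_{\arcsin(\omega/\kappa)}(\theta),&|\omega|\le\kappa,\\[4pt]
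\dfrac{\sqrt{\omega^2-\kappa^2}}{2\pi|\omega-\kappa\sin\theta|},&|\omega|>\kappa.\end{cases}
$$
This is a *partially locked state* with order parameter $r$ if $\int e^{i\theta}df_{\rm s}=r$. For real $\omega$ define
$$
\gamma(\omega)=\begin{cases}\sqrt{\kappa^2-\omega^2},&|\omega|\le\kappa,\\ i\,\mathrm{sgn}(\omega)\sqrt{\omega^2-\kappa^2},&|\omega|>\kappa,\end{cases}
\qquad B(\omega)=\frac{\gamma(\omega)-i\omega}{\kappa}.
\tag{1}
$$
In the notation of [DFG], $B(\omega)=\beta(\omega/\kappa)$. For $\operatorname{Re}\lambda>0$ let
$$
J_j(\lambda)=\int_{\mathbb R}\frac{B^j\,g}{\lambda+\gamma}\,d\omega,\qquad
M(\lambda)=\begin{pmatrix}J_0(\lambda)&J_2(\lambda)\\ \overline{J_2(\bar\lambda)}&\overline{J_0(\bar\lambda)}\end{pmatrix},\qquad
D=\det\Big(I-\frac K2M\Big).
$$
These functions are extended to $\operatorname{Re}\lambda=0$ by continuity. The stability condition is
$$
D(\lambda)\ne0\quad\text{for }\operatorname{Re}\lambda\ge0,\ \lambda\neq0,\qquad\qquad \liminf_{\lambda\to0}|D(\lambda)/\lambda|>0.
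\tag{S}
$$

**Theorem.** *Assume that $\|\hat g\|_a<\infty$ for some $a>0$, and that $f_{\rm s}$ is a partially locked state satisfying* (S). *There are $\varepsilon_0,b,C>0$ with the following property. If $f_{\rm in}$ is a probability measure with frequency marginal $g$ and*
$$\varepsilon:=\|\widehat{f_{\rm in}}-\widehat{f_{\rm s}}\|_{a,0}<\varepsilon_0,$$
*then there is a real $\Theta$ with $|\Theta|\le C\varepsilon$ such that*
$$
\|\widehat{f(t)}-\widehat{R_\Theta f_{\rm s}}\|_{a,0}\le C\varepsilon e^{-bt}\qquad\text{for all }t\ge0.
$$
*In particular, $f(t)\to R_\Theta f_{\rm s}$ weakly.*

This is Theorem 2.1 of [DFG], with the dependence on $\varepsilon$ made explicit. The hypothesis $g\in L^\infty$ stated there is not needed.

### Previous proofs

The only proof of this theorem that I know is the original one, in Sections 3–5 and the appendices of [DFG]. The survey [DF] obtains its version of the result from there. The main obstacle in that proof is that the nonlinearity loses one derivative in $\theta$. The proof has four parts:

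1. a Cauchy theory in the weighted space, using Galerkin approximation, the Aubin–Lions lemma and a separate uniqueness theorem;
2. a spectral theory of the linearized operator, using the Hille–Yosida and Gearhart–Prüss theorems;
3. modulation equations for the phase, which require regularity of the adjoint null vector;
4. a smoothing estimate in $L^2$ in time, a truncation of the nonlinearity and an energy estimate, which together recover the lost derivative.

Dietert [D] proved a counterpart with Sobolev regularity and algebraic decay. He uses modulation and a bootstrap on a Volterra equation whose kernel depends on the solution. We do not address that setting.

### What is new, and what is borrowed

The contribution is the proof. It needs no Cauchy theory in the weighted space, no semigroup theory, no adjoint problem, no modulation equation and no energy estimate. Its key step is an exact representation of the solution for every datum allowed by the theorem (Proposition 3). This reduces the theorem, in its full norm, to an ordinary differential equation with a quadratic nonlinearity in a space of bounded functions. The proof also gives geometric decay of the error in $\ell$ for $t\ge1$; see (15).

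Several ingredients are known.

- The Riccati form of the characteristics is classical [WS, MMS].
- The unforced version of equation (11) below is due to Ott and Antonsen [OA1].
- Complex frequencies were used in [OA2, OHA] to argue that this equation governs the order parameter at large times. Attraction to the Ott–Antonsen manifold is proved by energy estimates in [DF].
- The linearization of the Ott–Antonsen equation is studied in [OW]. It is noted in [DFG, §6.2] that it leads to (S).
- The Volterra equation for the order parameter appears in [D, DF]. The splitting of its resolvent into a constant and a decaying part is used in [D].

Everything we need from these sources is proved below.

**Conventions.** Let $\mathbb D$ be the open unit disc and $m$ the uniform probability measure on $\partial\mathbb D$. Let $\mathbb H=\{\operatorname{Im}\zeta<0\}$ and $\Gamma=\mathbb R-ia$. Let $\mathcal A$ be the algebra of bounded continuous functions on $\overline{\mathbb D}\times\overline{\mathbb H}$ that are holomorphic in $\mathbb D\times\mathbb H$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $a,K,g,r$ and the exponents $b,c$ fixed in Section 4.

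## 2. Oscillators with complex frequency

Put $z=e^{-i\theta}$ and $\eta(t)=\int z\,df(t)$. The function $\eta$ is continuous and $|\eta|\le1$. The characteristic equation is the case $|z|=1$, $\zeta=\omega$ of
$$
\dot z=-i\zeta z+\frac K2\big(\eta-\bar\eta z^2\big).
\tag{2}
$$
Let $\phi_t(z,\zeta)$ be the solution of (2) starting from $z$.

**Lemma 1.** *There are $\rho\in(0,1)$ and $C$, depending only on $a$ and $K$, such that the following holds for every continuous $\eta:[0,\infty)\to\overline{\mathbb D}$. For all $t\geq 0$ we have $\phi_t\in\mathcal A$ and $|\phi_t|\le1$. For $\zeta\in\Gamma$ and $z,z'\in\overline{\mathbb D}$:*

1. *$|\phi_t(z,\zeta)|\le\rho$ if $t\ge1$ or $|z|\le\rho$;*
2. *$|\phi_t(z,\zeta)-\phi_t(z',\zeta)|\le Ce^{-at}$.*

*Proof.* Along a solution put $p=1-|z|^2$ and $s=K\operatorname{Re}(\bar\eta z)$, and let $y=-\operatorname{Im}\zeta\ge0$. Then
$$
\dot p=2y|z|^2-sp\ \ge\ -sp.
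\tag{3}
$$
So $p\ge0$ is preserved and solutions are global. The right side of (2) is polynomial in $(z,\zeta)$, so $\phi_t\in\mathcal A$.

For $y=a$, (3) gives $\dot p\ge2a-Lp$ with $L=2a+K$. Hence
$$p(t)\ge e^{-Lt}p(0)+(1-e^{-Lt})\,2a/L.$$
This proves part 1, with $1-\rho^2=(1-e^{-L})\,2a/L$.

For two solutions, (2) gives
$$\frac d{dt}|z_1-z_2|^2=-(2a+s_1+s_2)|z_1-z_2|^2.$$
By (3), the quantity $e^{2at}|z_1-z_2|^2/(p_1p_2)$ is therefore nonincreasing for $t\ge1$. At $t=1$ it is at most $4e^{2a}(1-\rho^2)^{-2}$. Since $p_1p_2\le1$, part 2 follows for $t\ge1$. For $t\le1$ use $|z_1-z_2|\le2$. ∎

**The stationary state.** On $\mathbb H$ let $\gamma(\zeta)=\sqrt{\kappa^2-\zeta^2}$, with the principal root, and let $B=(\gamma-i\zeta)/\kappa$. These functions are holomorphic, $\operatorname{Re}\gamma>0$, and they extend continuously to $\mathbb R$ with the values (1). Since $B^{-1}=(\gamma+i\zeta)/\kappa$,
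$$
\gamma=\frac\kappa2(B^{-1}+B),\qquad i\zeta=\frac\kappa2(B^{-1}-B).
\tag{4}
$$
Take real parts, using $\operatorname{Re}B^{-1}=|B|^{-2}\operatorname{Re}B$. The first identity gives $\operatorname{Re}B>0$ on $\mathbb H$, and then the second gives $|B|<1$. Thus $B\in\mathcal A$.

The second identity also says that $B(\zeta)$ is a constant solution of (2) for $\eta\equiv r$. From Lemma 1 and $\gamma=i\zeta+\kappa B$ we get
$$
|B|\le\rho,\qquad\operatorname{Re}\gamma\ge a\qquad\text{on }\Gamma.
\tag{5}
$$

Finally,
$$
(\widehat{f_{\rm s}})_\ell(\tau)=\int_{\mathbb R}e^{-i\tau\omega}B^\ell g\,d\omega\qquad(\ell\ge0).
\tag{6}
$$
Indeed, for $|\omega|\le\kappa$ the Dirac mass sits at $z=B(\omega)$. For $|\omega|>\kappa$ we have $B=-is$ with $s$ real, $0<|s|<1$ and $\omega/\kappa=(1+s^2)/(2s)$. Hence
$$
\frac{\sqrt{\omega^2-\kappa^2}}{|\omega-\kappa\sin\theta|}=\frac{1-s^2}{1+s^2-2s\sin\theta}=\frac{1-|B|^2}{|z-B|^2}.
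$$
This is the Poisson kernel at $B$, which integrates $z^\ell$ to $B^\ell$.

## 3. Moving the population to $\Gamma$

If $\|v\|_a<\infty$, then $e^{a\tau}v(\tau)$ is the Fourier transform of an $L^2$ function, which we regard as a function $V$ on $\Gamma$. Then $e^{a\tau}v'(\tau)$ is the transform of $-i\zeta V$. Plancherel's theorem and the Cauchy–Schwarz inequality give
$$
v(\tau)=\int_\Gamma e^{-i\tau\zeta}V\,d\zeta,\qquad
\|v\|_a^2=2\pi\int_\Gamma(1+|\zeta|^2)|V|^2\,d\zeta,\qquad
\int_\Gamma|V|\,d\zeta\le\|v\|_a .
\tag{7}
$$
Conversely, every $V$ for which the middle integral is finite defines such a $v$. Let $G\in L^1(\Gamma)$ correspond to $\hat g$. For bounded measurable $w$ on $\Gamma$ write
$$\langle w\rangle=\int_\Gamma wG\,d\zeta,\qquad \|w\|=\sup_\Gamma|w|.$$

The next lemma lets us shift contours without any regularity assumption on $f_{\rm in}$.

**Lemma 2.** *Let $\mu$ be a finite complex measure on $\overline{\mathbb D}\times\{-a\le\operatorname{Im}\zeta\le0\}$. Suppose that $\int z^\ell e^{-i\tau\zeta}d\mu=0$ for all $\ell\ge0$ and $\tau\in\mathbb R$. Then $\int\Phi\, e^{-i\tau\zeta}d\mu=0$ for all $\Phi\in\mathcal A$ and $\tau\in\mathbb R$.*

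*Proof.* We have
$$(1+i\zeta)^{-n-1}=\frac1{n!}\int_0^\infty s^ne^{-s}e^{-is\zeta}\,ds.$$
By Fubini's theorem, the claim therefore holds when $\Phi$ is a polynomial in $z$ and $q=2(1+i\zeta)^{-1}-1$.

The Möbius map $\zeta\mapsto q$ takes $\overline{\mathbb H}$ onto $\overline{\mathbb D}\setminus\{-1\}$. Write $\Phi(z,\zeta)=\Psi(z,q)$. For $0<s<1$, the function $\Psi(sz,sq)$ is the uniform limit of its Taylor polynomials on $\overline{\mathbb D}^2$, so the claim holds for it. Let $s\uparrow1$ and use dominated convergence. ∎

Apply the lemma to $\delta_0(dz)$ times the difference of the measures $g\,d\omega$ on $\mathbb R$ and $G\,d\zeta$ on $\Gamma$. Taking $\Phi=B^\ell$ and $\Phi=B^j/(\lambda+\gamma)$, and using (6), we get
$$
(\widehat{f_{\rm s}})_\ell(\tau)=\langle e^{-i\tau\zeta}B^\ell\rangle,\qquad
r=\langle B\rangle,\qquad
J_j(\lambda)=\Big\langle\frac{B^j}{\lambda+\gamma}\Big\rangle\quad(\operatorname{Re}\lambda>0).
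\tag{8}
$$

Now let $f(t)$ be the solution in the theorem, $\eta$ its mean field and $\phi_t$ the corresponding flow. Define
$$h(t,\zeta)=\phi_t(B(\zeta),\zeta)\qquad(\zeta\in\Gamma).$$
By (5) and Lemma 1, $|h|\le\rho$ at all times.

**Proposition 3.** *For $\ell\ge1$ and $t\ge0$,*
$$
\widehat{f(t)}_\ell(\tau)=\int_\Gamma e^{-i\tau\zeta}\big(G(\zeta)h(t,\zeta)^\ell+E_\ell(t,\zeta)\big)\,d\zeta .
\tag{9}
$$
*The remainders satisfy*
$$
|E_1|\le Ce^{-at}N,\qquad
\sum_{\ell\ge1}|E_\ell|^2\le CN^2,\qquad
|E_\ell|\le C\ell\rho^{\ell-1}e^{-at}N\ \ \text{if }t\ge1,
\tag{10}
$$
*where $N=N(\zeta)\ge0$ obeys $2\pi\int_\Gamma(1+|\zeta|^2)N^2d\zeta=\varepsilon^2$, and hence $\int_\Gamma N\,d\zeta\le\varepsilon$.*

*Proof.* Let $U_\ell$ correspond to $(\widehat{f_{\rm in}}-\widehat{f_{\rm s}})_\ell$ under (7). Put
$$
U(z,\zeta)=\sum_{\ell\ge1}U_\ell(\zeta)\bar z^\ell\in L^2(\partial\mathbb D\times\Gamma),\qquad N(\zeta)=\|U(\cdot,\zeta)\|_{L^2(m)} .
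$$
The stated properties of $N$ follow from (7) and the Cauchy–Schwarz inequality. Note that $\int U\,dm=0$ and $\int z^\ell U\,dm=U_\ell$ for $\ell\geq1$.

View $f_{\rm in}$ as a measure on $\partial\mathbb D\times\mathbb R$, and consider the finite complex measure
$$
\nu=\delta_{B(\zeta)}(dz)\,G(\zeta)\,d\zeta+U(z,\zeta)\,m(dz)\,d\zeta\qquad\text{on }\overline{\mathbb D}\times\Gamma .
$$
By (8), $f_{\rm in}$ and $\nu$ give the same integral to $z^\ell e^{-i\tau\zeta}$ for $\ell\ge1$. For $\ell=0$ both give $\hat g(\tau)$. Since $f(t)$ is the image of $f_{\rm in}$ under the flow, and $\phi_t^\ell\in\mathcal A$, Lemma 2 yields
$$
\widehat{f(t)}_\ell(\tau)=\int\phi_t^\ell\, e^{-i\tau\zeta}\,df_{\rm in}=\int\phi_t^\ell\, e^{-i\tau\zeta}\,d\nu .
$$
This is (9), with
$$
E_\ell=\int\phi_t^\ell\,U\,dm=\int(\phi_t^\ell-h^\ell)\,U\,dm .
$$
The last expression and Lemma 1 give the first and third bounds in (10).

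The middle bound is needed only for $t\le1$. It is Littlewood's subordination inequality, whose proof we recall. Let $P=\sum_{\ell\ge1}c_\ell z^\ell$ be a polynomial, and let $H$ be the harmonic function on the disc with boundary values $|P|^2$. Then $|P|^2\le H$ by subharmonicity. The mean value property of $H\circ\phi_t(\cdot,\zeta)$, the bound $|\phi_t(0,\zeta)|\le\rho$ and Harnack's inequality give
$$
\int|P\circ\phi_t|^2dm\le H(\phi_t(0,\zeta))\le\frac{1+\rho}{1-\rho}H(0)=\frac{1+\rho}{1-\rho}\sum|c_\ell|^2 .
$$
Hence
$$\Big|\sum c_\ell E_\ell\Big|=\Big|\int(P\circ\phi_t)\,U\,dm\Big|\le CN\Big(\sum|c_\ell|^2\Big)^{1/2},$$
and duality finishes the proof. ∎

Take $\ell=1$ and $\tau=0$ in (9), and put $F(t)=\int_\Gamma E_1\,d\zeta$. We obtain the forced Ott–Antonsen equation on $\Gamma$:
$$
\partial_th=-i\zeta h+\frac K2\big(\eta-\bar\eta h^2\big),\qquad\eta=\langle h\rangle+F.
\tag{11}
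$$
Here $h(0)=B$ and $|F(t)|\le C_1\varepsilon e^{-at}$ for a constant $C_1$. So far we have used neither (S) nor the smallness of $\varepsilon$.

## 4. Stability of the forced equation

### The linear response

For $t\ge0$ define
$$
k_j(t)=\frac K2\langle B^je^{-\gamma t}\rangle,\qquad
\mathcal K=\begin{pmatrix}k_0&k_2\\ \bar k_2&\bar k_0\end{pmatrix}.
$$
By (5), $\mathcal K$ is continuous and $|\mathcal K(t)|\le Ae^{-at}$ for some $A>0$. So its Laplace transform $\widetilde{\mathcal K}$ is holomorphic for $\operatorname{Re}\lambda>-a$, and
$$\tilde k_j(\lambda)=\frac K2\Big\langle\frac{B^j}{\lambda+\gamma}\Big\rangle.$$
By (8), $\widetilde{\mathcal K}$ extends $\frac K2M$, and $\det(I-\widetilde{\mathcal K})$ extends $D$. By dominated convergence, $\widetilde{\mathcal K}(\lambda)\to0$ as $|\lambda|\to\infty$ in any half-plane $\operatorname{Re}\lambda\ge-c$ with $c<a$. Hence $D$ has finitely many zeros in such a half-plane. By (S) we can therefore fix
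$$0<b<c<a\quad\text{such that}\quad D(\lambda)\neq0\ \text{ for }\operatorname{Re}\lambda\ge-c,\ \lambda\ne0.$$
The theorem will hold for any such $b$.

By (4) and (8),
$$\tilde k_0(0)+\tilde k_2(0)=\frac K2\Big\langle\frac{1+B^2}{\gamma}\Big\rangle=\frac{\langle B\rangle}r=1.$$
So $I-\widetilde{\mathcal K}(0)$ annihilates $\binom11$. Thus $D(0)=0$, and this zero is simple by (S). The matrix $I-\widetilde{\mathcal K}(0)$ is nonzero, since otherwise $D$ would have a double zero. Its kernel is therefore exactly $\mathbb C\binom11$.

Write $(u*v)(t)=\int_0^tu(t-s)v(s)\,ds$, and let $\mathcal R=\sum_{n\ge1}\mathcal K^{*n}$. Since $|\mathcal K^{*n}(t)|\le A^nt^{n-1}e^{-at}/(n-1)!$, the series converges locally uniformly and $|\mathcal R(t)|\le Ae^{(A-a)t}$. By iteration, any continuous solution of $X=Y+\mathcal K*X$ equals $Y+\mathcal R*Y$.

**Lemma 4.** *We have $\mathcal R(t)=\mathcal R_\infty+O(e^{-ct})$, where $\mathcal R_\infty$ is a constant matrix with range in $\mathbb C\binom11$.*

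*Proof.* On $\operatorname{Re}\lambda=A$, the Laplace transform of $\mathcal R-\mathcal K$ is
$$W=(I-\widetilde{\mathcal K})^{-1}\widetilde{\mathcal K}^2.$$
In the strip $-c\le\operatorname{Re}\lambda\le A$, the function $W$ tends to $0$ at infinity, and it is holomorphic except for at most a simple pole at $0$. On each boundary line, $(I-\widetilde{\mathcal K})^{-1}$ is bounded and $\widetilde{\mathcal K}$ is square integrable by Plancherel's theorem. So $W$ is integrable on both lines. Laplace inversion and the residue theorem give
$$
\mathcal R(t)-\mathcal K(t)=\operatorname{Res}_0W+\frac1{2\pi i}\int_{\operatorname{Re}\lambda=-c}e^{\lambda t}W(\lambda)\,d\lambda=\operatorname{Res}_0W+O(e^{-ct}).
$$
Put $\mathcal R_\infty=\operatorname{Res}_0W$. Then $(I-\widetilde{\mathcal K}(0))\mathcal R_\infty=\lim_{\lambda\to0}\lambda\widetilde{\mathcal K}(\lambda)^2=0$. ∎

### One time step

In the next lemma, $(h,F)$ is any continuous pair that solves (11) for $t\ge0$ and satisfies $|h|\le1$. This class is invariant under forward time shifts and under $(h,F)\mapsto(e^{i\sigma}h,e^{i\sigma}F)$ for real $\sigma$.

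**Lemma 5.** *There is a constant $C_0$ such that for every $T>0$ there is $\delta_*(T)>0$ with the following property. If*
$$\delta\le\delta_*(T),\qquad\|h(0)-B\|\le\delta,\qquad|F(t)|\le\delta e^{-at}\quad(t\geq 0),$$
*then there is a real $\sigma$ with $|\sigma|\le C_0\delta$ and*
$$\|h(t)-e^{i\sigma}B\|\le C_0\delta e^{-ct}\qquad(0\le t\le T).$$

*Proof.* Throughout, $0\le t\le T$, and only constants written $C_T$ depend on $T$. Put $w=h-B$ and $\xi=\eta-r=\langle w\rangle+F$. Subtracting the equation for $B$ from (11) gives
$$
\partial_tw=-\gamma w+\frac K2(\xi-\bar\xi B^2)+Q,\qquad Q=-\frac K2\big(\bar\xi(h+B)+rw\big)w .
$$
Integrating for each $\zeta$, we get
$$
\begin{aligned}
w(t)&=w_0(t)+\frac K2\int_0^te^{-\gamma(t-s)}\big(\xi(s)-\bar\xi(s)B^2\big)\,ds,\\
w_0(t)&=e^{-\gamma t}w(0)+\int_0^te^{-\gamma(t-s)}Q(s)\,ds.
\end{aligned}
\tag{12}
$$

*Step 1: the quadratic term.* We have
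$$|\xi|\le C(\|w\|+\delta),\qquad \|Q\|\le C(\|w\|+\delta)\|w\|,\qquad \|w\|\le2.$$
So (12) and (5) give $\|w(t)\|\le\delta+C\int_0^t(\|w\|+\delta)\,ds$. By Gronwall's inequality $\|w\|\le C_T\delta$, and hence $\|Q\|\le C_T\delta^2$. If $\delta_*(T)$ is small enough, it follows that $\|Q(t)\|\le\delta e^{-at}$ on $[0,T]$. Then (5) gives
$$
\|w_0(t)\|\le\delta(1+t)e^{-at}.
\tag{13}
$$

*Step 2: the mean field.* Apply $\langle\cdot\rangle$ to (12) and add $F$. This gives
$$\xi=\psi+k_0*\xi-k_2*\bar\xi,\qquad\psi=\langle w_0\rangle+F.$$
Together with its conjugate, this reads $X=Y+\mathcal K*X$, where
$$X=\binom{\xi}{-\bar\xi},\qquad Y=\binom{\psi}{-\bar\psi},\qquad|Y(t)|\le C\delta(1+t)e^{-at}.$$
By Lemma 4, and since $c<a$,
$$
X(t)=Y(t)+\mathcal R_\infty\int_0^tY\,ds+O\Big(\int_0^te^{-c(t-s)}|Y(s)|\,ds\Big)=\mathcal R_\infty\int_0^TY\,ds+O(\delta e^{-ct}).
$$
The constant vector on the right has the form $\binom\alpha\alpha$, with $\alpha=O(\delta)$. So $\xi$ is within $O(\delta e^{-ct})$ of both $\alpha$ and $-\bar\alpha$. Averaging these two estimates gives
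$$
\xi(t)=ir\sigma+O(\delta e^{-ct}),\qquad\sigma:=\operatorname{Im}\alpha/r=O(\delta).
$$

*Step 3: back to $h$.* By (4),
$$\frac K2(\xi-\bar\xi B^2)=i\sigma\,\frac\kappa2(1+B^2)+O(\delta e^{-ct})=i\sigma\gamma B+O(\delta e^{-ct}).$$
Insert this in (12), and use (5) and (13). Uniformly on $\Gamma$,
$$
w(t)=i\sigma B(1-e^{-\gamma t})+O(\delta e^{-ct})=i\sigma B+O(\delta e^{-ct}).
$$
Finally, $|e^{i\sigma}-1-i\sigma|\le C\delta^2\le\delta e^{-cT}$ if $\delta_*(T)$ is small enough. Hence $h(t)=e^{i\sigma}B+O(\delta e^{-ct})$, with a constant independent of $T$. ∎

## 5. Proof of the theorem

**Iteration.** Fix $T>0$ with $C_0e^{-cT}\le e^{-bT}$, and put $\varepsilon_0=\delta_*(T)/C_1$. Let $(h,F)$ be the pair constructed in Section 3, and let $\delta_n=C_1\varepsilon e^{-bnT}$. We construct real numbers $\Theta_n$ with
$$\|h(nT)-e^{i\Theta_n}B\|\le\delta_n.$$

Take $\Theta_0=0$. Given $\Theta_n$, consider the pair $e^{-i\Theta_n}\big(h(nT+\cdot),F(nT+\cdot)\big)$. Since $b<a$, it satisfies the hypotheses of Lemma 5 with $\delta=\delta_n$. We obtain $\Theta_{n+1}$ such that
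$$
|\Theta_{n+1}-\Theta_n|\le C_0\delta_n,\qquad\|h(nT+t)-e^{i\Theta_{n+1}}B\|\le C_0\delta_ne^{-ct}\quad(0\le t\le T).
$$
At $t=T$ the last bound is at most $\delta_{n+1}$, which closes the induction.

The $\delta_n$ decrease geometrically, so $\Theta_n$ converges to some $\Theta$, with $|\Theta-\Theta_n|\le C\delta_n$. Thus $|\Theta|\le C\varepsilon$ and
$$
\|h(t)-e^{i\Theta}B\|\le C\varepsilon e^{-bt}\qquad(t\ge0).
\tag{14}
$$

**Convergence in norm.** By (8) and (9), the function $\big(\widehat{f(t)}-\widehat{R_\Theta f_{\rm s}}\big)_\ell$ corresponds under (7) to
$$
G\,\big(h^\ell-(e^{i\Theta}B)^\ell\big)+E_\ell .
$$
Since $|h|\le\rho$ and $|B|\le\rho$, (14) bounds the first term by $C\varepsilon\,\ell\rho^{\ell-1}e^{-bt}|G|$. The third bound in (10) and the norm identity in (7) then give
$$
\big\|\big(\widehat{f(t)}-\widehat{R_\Theta f_{\rm s}}\big)_\ell\big\|_a\le C\varepsilon\,\ell\rho^{\ell-1}e^{-bt}\qquad(t\ge1,\ \ell\ge1).
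\tag{15}
$$
Squaring and summing over $\ell$ proves the estimate of the theorem for $t\ge1$. For $t\le1$, use the middle bound in (10) instead. It gives $\|\widehat{f(t)}-\widehat{R_\Theta f_{\rm s}}\|_{a,0}\le C\varepsilon$, as required.

**Weak convergence.** By (7), $|v(\tau)|\le e^{-a\tau}\|v\|_a$. So $\widehat{f(t)}_\ell(\tau)\to(\widehat{R_\Theta f_{\rm s}})_\ell(\tau)$ for all $\tau$ and all $\ell\ge1$. The same holds for $\ell\le-1$ by conjugation, and for $\ell=0$ because the frequency marginal is always $g$. The fixed marginal also makes the family $\{f(t)\}$ tight. Every weak limit point as $t\to\infty$ has the Fourier transform of $R_\Theta f_{\rm s}$, so $f(t)\to R_\Theta f_{\rm s}$ weakly. ∎
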